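\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\mfk\mathfrak
\newcommand\mcl\mathcal
\newcommand{\R}{\mathbb R}
\newcommand{\set}[2]{\bigl\{\,#1:#2\,\bigr\}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Relative Equilibria and Relative Periodic Orbits of a Generic
Hamiltonian System with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a generic Hamiltonian invariant under a Hamiltonian action of a
compact group, free or not, we show that the relative equilibria are
isolated in every reduced space. Away from them, the relative periodic
orbits of bounded period are isolated on every energy-momentum level.
The first statement remains true, for the shapes of the relative
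equilibria, when only a potential may be perturbed. In the $n$-body
problem it answers Smale's finiteness question for every $n$, every
dimension and all positive masses, once Newton's potential is modified by
a generic, arbitrarily small, finite sum of higher inverse powers. We
also show that generically the set of relative periodic orbits, including
its period multiplying and symmetry breaking bifurcations, is locally
Whitney stratified and stable. The simple orbits whose drift-momentum
pair has isotropy subgroup $K$ form a family with $2\dim Z(K)-\dim K+1$
parameters. Within their isotropy type, the transverse singularity is the
set of commuting pairs of the Lie algebra of $K/Z(K)$.
\end{abstract}

\section*{Introduction}

Let a compact Lie group $G$, with Lie algebra $\mfk g$, act
symplectically on $(P,\omega)$ with equivariant momentum map
$J:P\rightarrow\mfk g^*$. The group may be disconnected and the action
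need not be free. Let $H$ be a smooth invariant Hamiltonian with flow
$\phi_t$. A point $p$ is a relative equilibrium with generator $\xi$ if
$\phi_t(p)=\exp(t\xi).p$, or equivalently $dH(p)=dJ_\xi(p)$. If $p$ is
not a relative equilibrium but $\phi_T(p)=\sigma.p$ for some $T>0$ and
$\sigma\in G$, then the group orbit of its trajectory is a relative
periodic orbit, and $\sigma$ is its drift.

For free actions of connected groups, Patrick and Roberts~[2000] showed
that the relative equilibria of a generic $H$ are stratified by the
isotropy of their momentum-generator pairs, and found the dimensions and
singularities of the strata. Sommerfeld~[2018] extended their
transversality condition to actions which are not free, using the
equivariant transversality theory of Bierstone~[1977] and Field~[1977].
We take up three questions which this theory leaves open. How many
relative equilibria have a given momentum? What can be said within the
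small classes of Hamiltonians that occur in mechanics? And what is the
structure of the set of relative periodic orbits?

Transversality does not answer the first question. On $T^*S^1\times\R^2$,
with momentum $\mu$ and coordinates $x,y$ on the second factor, all the
relative equilibria of $H=\mu x+y^2$ are transversal, yet they fill a
line in the reduced space at $\mu=0$. Sard's theorem deals with almost
every $\mu$, but the values it omits include those at which bifurcations
occur. We prove that, for generic $H$, the relative equilibria are
isolated in \emph{every} reduced space, however singular
(Theorem~\ref{th:re}). The same holds for their shapes when the kinetic
energy is prescribed and only the potential is generic
(Theorem~\ref{th:mech}).

The best known case of this question is the sixth problem of
Smale~[1998]: do $n$ positive masses in the plane have only finitely many
relative equilibria? The answer is yes for $n=4$ (Hampton and
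Moeckel~[2006]), and for $n=5$ outside a set of masses of codimension two
(Albouy and Kaloshin~[2012]). Recent preprints cover all positive masses
for $n=5$ (Chen and Tong~[2026], Liu and Liu~[2026a], Tomar~[2026a]) and
$n=6$ (Tomar~[2026b]), and generic masses for all $n$ (Liu and
Liu~[2026b]). Some other power laws admit continua (Nurowski~[2026]). We
move the genericity from the masses to the force law. \emph{For each $n$
there is an integer $D$ such that, for all positive $a_2,\dots,a_D$
outside an algebraic hypersurface, the pair potential
\[
-\frac1r-\frac{a_2}{r^2}-\dots-\frac{a_D}{r^D}
\]
has finitely many planar relative equilibria, up to rotation, for every
choice of $n$ positive masses and every angular velocity.}
Theorem~\ref{th:nbody} gives the statement in any dimension. The $a_j$
may be arbitrarily small, but the method does not reach
$a_2=\dots=a_D=0$, and Smale's problem itself remains open.

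Without symmetry, the periodic orbits of generic Hamiltonians were
described by Meyer~[1970], Robinson~[1970] and Takens~[1970]. With
symmetry, Montaldi~[1997] and Wulff~[2003] proved persistence theorems
for nondegenerate relative periodic orbits, and Wulff and Roberts~[2002]
gave the local form of the equations. Following Wulff, we use the
drift-momentum pair $(\sigma,\mu)$ in place of the momentum-generator
pair. Its \emph{type} is the conjugacy class of $K=G_\sigma\cap G_\mu$,
where $G_\sigma$ is the centralizer of $\sigma$. Theorem~\ref{th:simple}
shows that generically the simple orbits of type $(K)$ depend on
$2\dim Z(K)-\dim K+1$ parameters, where $Z(K)$ is the center of $K$, and
identifies the singularities. \emph{For example, with a free action of
$SO(3)$, the orbits of type $(SO(2))$ generically form two-parameter
families. Those with zero momentum which turn by a half revolution in one
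relative period are isolated, and none with zero momentum closes up after
one relative period.}

Simple orbits of a fixed isotropy type can converge to a multiple cover
or to a more symmetric orbit. Theorem~\ref{th:strat} shows that
generically the set of relative periodic orbits is stratified and stable
at these points too, and Theorem~\ref{th:rpo} gives finiteness on every
energy-momentum level. We do not treat the accumulation of relative
periodic orbits on relative equilibria.

The paper is arranged as follows. Section~\ref{sec:interp} proves the
finiteness principle behind Theorems~\ref{th:re}--\ref{th:nbody}
and~\ref{th:rpo}, and Section~\ref{sec:re} applies it to relative
equilibria. Section~\ref{sec:pairs} stratifies the drift-momentum pairs
and Section~\ref{sec:simple} treats simple orbits; both follow the scheme
of Patrick and Roberts. Section~\ref{sec:multiple} treats multiple covers
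and changes of isotropy.

\section{Interpolation and Finiteness}\label{sec:interp}

Spaces of smooth functions carry the compact-open $C^\infty$ topology,
and $C^\infty_G(P)$ is the space of invariant functions. A property is
\emph{generic} if it holds outside a countable union of nowhere dense
sets.

\begin{lemma}\label{lem:baire}
Let $X$ be a manifold and $\mcl X\subset C^\infty_G(P)\times X$. Suppose
that each point of $\mcl X$ has an open neighborhood $\mcl U\times V$,
with an open dense subset $\mcl U'\subset\mcl U$, such that a certain
property holds on $\mcl X\cap(\mcl U'\times V)$. Then for generic $H$ it
holds at every $(H,x)\in\mcl X$.
\end{lemma}

\begin{proof}
The space $\mcl X$ is second countable, so countably many of the
neighborhoods cover it. Discard the corresponding nowhere dense sets
$\mcl U\setminus\mcl U'$.
\end{proof}

We will always prove density by perturbations with a fixed compact
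support. The discarded sets are then also nowhere dense in the Whitney
$C^\infty$ topology, and our results hold for that topology as well.

We call a set \emph{definable} if it is globally subanalytic. This class
contains every set described by a first order formula in polynomials and
in analytic functions restricted to compact boxes. Compact parts of
analytic manifolds are handled with finitely many charts. We use the
following facts, for which see van den Dries and Miller~[1996].
\begin{enumerate}
\item A definable set is a finite union of smooth submanifolds. A closed
one has a Whitney stratification compatible with any finite family of
definable subsets.
\item A definable surjection has a piecewise smooth definable section.
The dimension of its source is at least that of its target, and at most
that of its target plus the largest dimension of a fiber.
\item If $A$ is definable and nonempty then
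$\dim(\bar A\setminus A)<\dim A$.
\end{enumerate}
By the first two facts, if a symplectic form on $\R^{2l}$ pulls back to
zero on every submanifold of a definable set
$\tilde\Lambda\subset\R^{2l}\times\R^j$, then the projection of
$\tilde\Lambda$ to $\R^{2l}$ has dimension at most $l$. We call such a
projection \emph{isotropic}.

Let $\Pi_D$ be the space of polynomials on $\R^m$ of degree at most $D$.
The interpolant of Kergin~[1980] to $f\in C^\infty(\R^m)$ at nodes
$z_0,\dots,z_D$ is, in the form given by Micchelli~[1980],
\[
y\mapsto\sum_{j=0}^D\int D^jf(t_0z_0+\dots+t_jz_j)
(y-z_0,\dots,y-z_{j-1})\,dt_1\cdots dt_j,
\]
the integral being over $t_i\ge0$, $\sum t_i=1$. It defines a linear
projection onto $\Pi_D$, and at a repeated node the interpolant has the
same derivative as $f$. For $y=(y_1,\dots,y_l)\in(\R^m)^l$ write
$\mcl K_yf\in\Pi_{2l-1}$ for the interpolant with each $y_\alpha$ taken
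twice. The formula shows that $\mcl K_yf$ is smooth in $y$, even where
nodes collide, and that it and its $y$-derivatives are continuous in
$(y,f)$.

Adapting a term of Hunt, Sauer and Yorke~[1992], we call
$\mcl O\subset C^\infty(\R^m)$ \emph{prevalent in degree $D$} if it is
open and, for every $f$, we have $f+a\in\mcl O$ for almost all
$a\in\Pi_D$. By Fubini's theorem it is then prevalent in all higher
degrees, so finite intersections of prevalent sets are prevalent.

\begin{proposition}\label{prop:finite}
Let $\Lambda\subset\R^s\times(\R^m)^k\times(\R^m)^k$ be definable, and
suppose that its fiber $\Lambda_c$ over each $c\in\R^s$ has dimension at
most $mk$. Put
\[
Z_f(c)=\set{y\in(\R^m)^k}{\bigl(y,df(y_1),\dots,df(y_k)\bigr)\in\Lambda_c}.
\]
For each compact $Y\subset\R^m$ there is a set $\mcl O$, prevalent in
degree $2k(s+2)-1$, with the following property. If $f\in\mcl O$ then for
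no $c$ does $Z_f(c)\cap Y^k$ contain an infinite sequence $y^1,y^2,\dots$
whose entries $y^i_\alpha\in\R^m$ are all distinct.
\end{proposition}

\begin{proof}
Let $N=s+2$ and $\Pi=\Pi_{2kN-1}$. Let $A$ be the definable set of all
$(c,y^1,\dots,y^N,h)$ such that $h\in\Pi$, each $y^i\in Z_h(c)$, and the
$kN$ entries $y^i_\alpha$ are distinct. The derivatives of an element of
$\Pi$ at $kN$ distinct points can be prescribed freely. Choosing first
$c$, then $N$ points of $\Lambda_c$, and then $h$, we find
\[
\dim A\le s+Nmk+(\dim\Pi-Nmk)=s+\dim\Pi.
\]
Put $B_0=A$, and for $1\le j\le N$ let $B_j$ be the part of the closure
of $B_{j-1}$ on which $y^1=\dots=y^j$ and $y^j,\dots,y^N$ are distinct.
For $j\ge2$ the set $B_j$ is disjoint from $B_{j-1}$, so it is empty or
of smaller dimension. Hence
\[
\dim B_N\le\dim A-(N-1)<\dim\Pi.
\]
Let $B$ be the closure of the projection of $B_N$ to the variables
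$(y^1,h)$, and define
\[
\mcl O=\set{f}{(y,\mcl K_{y,\dots,y}f)\notin B\mbox{ for all }y\in Y^k},
\]
where $y$ is repeated $N$ times. This set is open because $Y$ is compact.
If $a\in\Pi$ and $f+a\notin\mcl O$, then $a$ lies in the image of $B$
under the smooth map $(y,h)\mapsto h-\mcl K_{y,\dots,y}f$. That image has
measure zero, so $\mcl O$ is prevalent.

Now suppose that $Z_f(c)\cap Y^k$ contains a sequence as in the
statement. We may assume that it converges to a point $y^\infty$ which is
not one of its terms. For indices in $\{1,2,\dots,\infty\}$ put
\[
b(i_1,\dots,i_N)=\bigl(c,\,y^{i_1},\dots,y^{i_N},\,
\mcl K_{y^{i_1},\dots,y^{i_N}}f\bigr).
\]
If the indices are finite and distinct this point is in $A$, since the
interpolant has the same derivative as $f$ at each node. Letting
$i_1\rightarrow\infty$ gives $b(\infty,i_2,\dots,i_N)\in B_1$. Letting
$i_2\rightarrow\infty$ next gives
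$b(\infty,\infty,i_3,\dots,i_N)\in B_2$, and so on. Finally
$b(\infty,\dots,\infty)\in B_N$, and so $f\notin\mcl O$.
\end{proof}

The proposition is a real, multipoint relative of the theorem of
Tougeron~[1972] that nonisolated critical points have infinite
codimension. Interpolation was used to control colliding points by
Grigoriev and Yakovenko~[1998] and Kaloshin and Hunt~[2007]. Kergin's
interpolant was used for this purpose by Gass and Stecconi~[2024] and
Ancona and Letendre~[2023].

A \emph{tube} in a $G$-manifold is a compact neighborhood of an orbit of
the form $A=G\times_IB$, where $B$ is a closed ball in a slice
representation of the isotropy subgroup $I$. Generators of the
$I$-invariant polynomials define an invariant analytic map
$\pi:A\rightarrow\R^m$ which separates orbits.

\begin{lemma}\label{lem:schwarz}
The map $C^\infty(\R^m)\rightarrow C^\infty_G(A)$, $f\mapsto f\circ\pi$,
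is surjective and open. If $\mcl O$ is prevalent, then the invariant
functions on the ambient manifold which agree on $A$ with $f\circ\pi$,
for some $f\in\mcl O$, form an open dense set.
\end{lemma}

\begin{proof}
Surjectivity is the theorem of Schwarz~[1975], and openness follows from
the open mapping theorem for Fr\'echet spaces. For density add
$\chi\cdot(a\circ\pi)$, where $a$ is a small polynomial and $\chi$ is an
invariant cutoff function equal to $1$ on $A$.
\end{proof}

\section{The Relative Equilibria on a Level Set}\label{sec:re}

We apply Proposition~\ref{prop:finite} to three successively smaller
classes of Hamiltonians. In each case the hypothesis on dimension comes
from the variational description of relative equilibria.

\begin{theorem}\label{th:re}
A generic $H\in C^\infty_G(P)$ has the following property. For every
compact subset of $P$ and every $\mu\in\mfk g^*$, the relative equilibria
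in that subset with momentum $\mu$ lie on finitely many group orbits. The
same is true of those with generator $\xi$, for every $\xi\in\mfk g$.
\end{theorem}

\begin{proof}
By the Marle-Guillemin-Sternberg normal form (see Sjamaar and
Lerman~[1991]), each orbit has a tube $A$ on a neighborhood of which the
action, $\omega$ and $J$ are analytic. A point $p\in A$ is a relative
equilibrium of $f\circ\pi$ with generator $\xi$ exactly when
$\eta=df(\pi(p))$ satisfies
\begin{equation}\label{eq:re}
\eta\circ d\pi(p)=dJ_\xi(p).
\end{equation}
Consider the definable set of all $(y,\eta,p,\xi)$ with $p\in A$ and
$y=\pi(p)$ which satisfy~\eqref{eq:re}. On any submanifold of this set
\[
\eta\cdot dy=\langle dJ,\xi\rangle.
\]
The right side vanishes if $J(p)=\mu$ is held fixed, and is exact if
$\xi$ is held fixed. In either case $d\eta\wedge dy=0$, so the projection
to $(y,\eta)$ is isotropic and has dimension at most $m$.

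Apply Proposition~\ref{prop:finite} with $k=1$ and $Y=\pi(A)$, once with
$c=\mu$ and once with $c=\xi$. By Lemma~\ref{lem:schwarz}, for an open
dense set of $H$ the map $\pi$ takes finitely many values on the relative
equilibria in $A$ with any given momentum or generator. Since $\pi$
separates orbits and the interiors of countably many tubes cover $P$, the
theorem follows.
\end{proof}

In particular, if $J$ is proper then generically every reduced
Hamiltonian has finitely many equilibria.

Next let $G$ act by isometries on an analytic Riemannian manifold $Q$,
let $P=T^*Q$, and let $H=H_0+V$, where $H_0$ is the kinetic energy. The
\emph{shape} of a point of $P$ is its image in $Q/G$.

\begin{theorem}\label{th:mech}
For generic $V\in C^\infty_G(Q)$, each compact subset of $Q/G$ contains
only finitely many shapes of relative equilibria with any given momentum,
or with any given generator.
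\end{theorem}

\begin{proof}
Repeat the last proof with $A$ an analytic tube in $Q$, with
$p\in T^*Q|A$, and with $\pi$ composed with the projection to $Q$. The
functions $H_0$ and $J$ are polynomial on the fibers with analytic
coefficients, so the sets are still definable. The right side
of~\eqref{eq:re} acquires the term $-dH_0(p)$, which changes
$\eta\cdot dy$ by an exact form.
\end{proof}

Shapes cannot be replaced by group orbits here: every motion of a free
spherical top is a relative equilibrium, and its only invariant
potentials are constant.

Finally consider positive masses $m_1,\dots,m_n$ at distinct points
$q_i\in\R^d$, with potential
\[
U=\sum_{i<j}m_im_j\,u(r_{ij}),\qquad r_{ij}=|q_i-q_j|.
\]
For $\xi\in so(d)$, the motion $\exp(t\xi)q$ satisfies Newton's equations
exactly when
\begin{equation}\label{eq:nbody}
\nabla_iU=-m_i\xi^2q_i\ \mbox{ for all $i$,\quad that is,}\quad
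dU=d\Bigl(\frac12\sum m_i|\xi q_i|^2\Bigr).
\end{equation}
Call $u\in C^\infty(0,\infty)$ \emph{gravitational} if $u'>0$, if
$u'(r)\rightarrow0$ as $r\rightarrow\infty$, and if
$ru'(r)\rightarrow\infty$ as $r\rightarrow0$. Every $u$ in a Whitney
neighborhood of $-1/r$ is gravitational. The next lemma is a variant of
one of Shub~[1971].

\begin{lemma}\label{lem:shub}
If $u$ is gravitational, and the masses and $\xi$ are fixed, then the
distances $r_{ij}$ of the solutions of~\eqref{eq:nbody} lie in a compact
subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $v_i$ be the orthogonal projection of $q_i$ to $\ker\xi$.
Pairing~\eqref{eq:nbody} with $v_i$ and summing gives
$\sum m_im_ju'(r_{ij})|v_i-v_j|^2/r_{ij}=0$. So the $v_i$ are equal, and
after a translation the $q_i$ lie in $(\ker\xi)^\perp$, where $\xi^2$ is
invertible.

Given a sequence of such solutions, pass to a subsequence on which each
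$r_{ij}$ is bounded or tends to infinity. Bounded distance then divides
the bodies into clusters. Summing~\eqref{eq:nbody} over a cluster shows
that its center of mass tends to zero, so the sequence is bounded.
Pairing~\eqref{eq:nbody} with $q_i$ now gives
$\sum m_im_jr_{ij}u'(r_{ij})=\sum m_i|\xi q_i|^2$. The terms on the left
are positive, so no $r_{ij}$ tends to zero.
\end{proof}

Say that $u$ \emph{has finiteness for $(n,d)$} if, for all positive
masses and all $\xi\in so(d)$, the solutions of~\eqref{eq:nbody} form
finitely many congruence classes.

\begin{theorem}\label{th:nbody}\mbox{}
\begin{enumerate}
\item Let $n\ge2$, $e=n(n-1)/2$ and $D\ge2e(n+d^2+2e+2)$. There is a
nonzero polynomial $\Delta$ with rational coefficients such that
\[
u(r)=-\frac1r-\frac{a_2}{r^2}-\dots-\frac{a_D}{r^D}
\]
has finiteness for $(n,d)$ whenever the $a_j$ are positive and
$\Delta(a_2,\dots,a_D)\ne0$.
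\item For generic $u\in C^\infty(0,\infty)$, if $u$ is gravitational then
it has finiteness for all $(n,d)$. In particular every Whitney
neighborhood of $-1/r$ contains potentials with finiteness for all
$(n,d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $u(r)=f(1/r)$, and for a pair $\alpha=ij$ put $y_\alpha=1/r_{ij}$
and $w_\alpha=m_im_j$. Fix a compact interval $Y\subset(0,\infty)$.
Suppose that, for some masses and some $\xi$, the solutions
of~\eqref{eq:nbody} give an infinite sequence of distinct points
of~$Y^e$.

Pass to a subsequence along which each coordinate $y_\alpha$ is constant
or injective, and any two coordinates are always equal or never equal.
Thin it further so that the injective coordinates of each term avoid all
the values taken by earlier terms. We obtain a \emph{pattern}: a set of
constant coordinates, and a partition of the others into $k\ge1$ classes
of equal coordinates. The common values on the classes form a sequence in
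$Y^k$ whose entries are all distinct.

For a given pattern let the parameter $c$ consist of the masses, of
$\xi$, and of a pair $(y_\alpha,\eta_\alpha)$ for each constant
coordinate. Thus $s\le n+d^2+2e$. Assign a pair $(y_j,\eta_j)$ to the
$j$-th class, and give these values to each of its members. Let
$\Lambda_c\subset\R^k\times\R^k$ be the set of assignments for which some
configuration $q$ has inverse distances $y_\alpha$ and satisfies
\[
\sum_\alpha w_\alpha\eta_\alpha\,dy_\alpha(q)=
d\Bigl(\frac12\sum m_i|\xi q_i|^2\Bigr).
\]
If some mass is not positive let $\Lambda_c$ be empty. This family is
semialgebraic, and our sequence lies in $Z_f(c)$ for one $c$. For fixed
$c$ the displayed equation shows that $\sum_jW_j\eta_j\,dy_j$ is exact on
any manifold of solutions, where $W_j$ is the sum of the $w_\alpha$ over
the $j$-th class. Because the masses are positive, each $W_j$ is nonzero.
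So $\sum W_j\,d\eta_j\wedge dy_j$ is a symplectic form, $\Lambda_c$ is
isotropic, and $\dim\Lambda_c\le k$.

There are finitely many patterns. Proposition~\ref{prop:finite} therefore
gives a set $\mcl O_Y$, prevalent in degree $D$, on which no such
sequence exists. Let $Y$ run through the intervals $[1/l,l]$. Part~2 now
follows from Lemma~\ref{lem:schwarz}, for the trivial group, and
Lemma~\ref{lem:shub}.

It also follows that almost every $(a_1,\dots,a_D)$ with positive entries
gives a potential $-\sum a_jr^{-j}$ with finiteness for $(n,d)$. A
semialgebraic set is infinite exactly when it has a nonisolated point.
So, by the Tarski-Seidenberg theorem, the exceptional set of coefficients
is semialgebraic and defined over $\mathbb Q$. It is a cone, because
multiplying $u$ by $\lambda>0$ only multiplies $\xi$ by $\sqrt\lambda$.
Its slice $a_1=1$ therefore has measure zero, and so lies in an algebraic
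hypersurface defined over $\mathbb Q$.
\end{proof}

For example, any algebraically independent positive $a_2,\dots,a_D$ will
do. When $d=2$ and $\xi\ne0$ the center of mass is at the origin, so a
congruence class of solutions consists of at most two classes up to
rotation.

\section{The Stratification of the Drift-Momentum Pairs}\label{sec:pairs}

Since momentum is conserved, a drift-momentum pair belongs to
\[
(G\times\mfk g^*)^c=\set{(\sigma,\mu)\in G\times\mfk g^*}{\sigma.\mu=\mu}.
\]
The group acts on this set by conjugation and the coadjoint action. We
identify $\mfk g^*$ with $\mfk g$ by an invariant inner product, and
write $(\mfk k\oplus\mfk k)^c$ for the set of commuting pairs of a Lie
algebra $\mfk k$.

\begin{proposition}\label{prop:pairs}
Let $(\sigma,\mu)\in(G\times\mfk g^*)^c$ and $K=G_\sigma\cap G_\mu$. Near
the zero section, the equivariant map
\[
G\times_K(\mfk k\oplus\mfk k)\rightarrow G\times\mfk g^*,\qquad
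[g,\eta,\nu]\mapsto g.(\sigma\exp\eta,\ \mu+\nu)
\]
is an embedding. It carries $G\times_K(\mfk k\oplus\mfk k)^c$ onto a
neighborhood of the orbit of $(\sigma,\mu)$ in $(G\times\mfk g^*)^c$.
\end{proposition}

\begin{proof}
A slice for the coadjoint action at $\mu$ consists of the points
$\mu+\nu$ with $\nu\in\mfk g_\mu$ small. Any group element which fixes
such a point lies in $G_\mu$. A slice for the conjugation action of
$G_\mu$ on itself at $\sigma$ consists of the points $\sigma\exp\eta$
with $\eta\in\mfk k$ small. Applying the slice theorem twice, we see that
the formula embeds a neighborhood of the zero section of
$G\times_K(\mfk k\oplus\mfk g_\mu)$, and that the image contains all
points of $(G\times\mfk g^*)^c$ near the orbit.

It remains to decide when $\sigma\exp\eta$ fixes $\nu$. This element lies
in $K$, so it preserves $\mfk k$ and its orthogonal complement in
$\mfk g_\mu$. On the complement $\sigma$ has no eigenvalue $1$, and for
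small $\eta$ neither does $\sigma\exp\eta$. On $\mfk k$ it acts as
$\exp(\operatorname{ad}_\eta)$, whose fixed space for small $\eta$ is
$\ker\operatorname{ad}_\eta$. So it fixes $\nu$ exactly when
$\nu\in\mfk k$ and $[\eta,\nu]=0$.
\end{proof}

Let $C$ be a stratified cone which spans a vector space $\mathbb E$. As
in Patrick and Roberts~[2000, Section~2], a stratified set has
\emph{singularity type} $C$ at a point if it is locally the image of
$C\times\R^j$ under a smooth embedding of $\mathbb E\times\R^j$. They
observe that the singularity type is preserved by transversal preimages,
and is unchanged when the set is viewed inside a submanifold which
contains it.

\begin{corollary}\label{cor:pairs}
The types give a Whitney stratification of $(G\times\mfk g^*)^c$. The
stratum of type $(K)$ has dimension $\dim G+2\dim Z(K)-\dim K$. The
singularity type along it is $(\mfk l\oplus\mfk l)^c$, where $\mfk l$ is
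the Lie algebra of $K/Z(K)$.
\end{corollary}

\begin{proof}
A pair in $\mfk k\oplus\mfk k$ commutes exactly when a maximal torus of
$K$ fixes it. So $(\mfk k\oplus\mfk k)^c$ is a union of orbit type strata
of a linear action, and these are Whitney regular. Whether or not $K$ is
connected, its fixed space in $\mfk k$ is the Lie algebra $\mfk z$ of
$Z(K)$, and the orthogonal complement of $\mfk z$ is an ideal isomorphic
to $\mfk l$. Hence
$(\mfk k\oplus\mfk k)^c=(\mfk z\oplus\mfk z)\times(\mfk l\oplus\mfk l)^c$,
and the points with isotropy $K$ are those of $\mfk z\oplus\mfk z$.
\end{proof}

\section{Transversal Relative Periodic Orbits}\label{sec:simple}

Let $P^\circ$ be the complement of the set of relative equilibria, and
put
\[
\mcl R(H)=\set{(p,T,\sigma)\in P^\circ\times(0,\infty)\times G}
{\phi_T(p)=\sigma.p}.
\]
If $p_0\in P^\circ$ then $X_H(p_0)$ is fixed by the isotropy subgroup of
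$p_0$ and is not tangent to the orbit. By the slice theorem there is an
invariant function $\tau$ with $\tau(p_0)=0$ and $d\tau(X_H)\ne0$ at
$p_0$. It follows that $P^\circ$ is open and that $T$ is locally bounded
below. For $(p,T,\sigma)\in\mcl R(H)$ the least possible value of $T$ is
the \emph{relative period} $T_0$, and $T=kT_0$ for an integer $k$, the
\emph{multiplicity}. The triple is \emph{simple} if $k=1$.

We will need coordinates near $G.p_0$. Let $\Sigma$ be a small invariant
neighborhood of $G.p_0$ in $\tau^{-1}(0)$. Its intersection $M$ with the
energy level of $p_0$ is a symplectic $G$-manifold with momentum map
$J|M$. The field $X_\tau$ spans the kernel of $\omega|\Sigma$ and
preserves $J$. Its flow therefore defines an equivariant projection
$x:\Sigma\rightarrow M$ with $\omega|\Sigma=x^*\omega_M$ and
$J|\Sigma=J\circ x$. Extend $x$ along the flow of $H$, let $t$ be the
time from $\Sigma$, and let $h=H$. In this \emph{flow box}
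\begin{equation}\label{eq:box}
\omega=\omega_M+dt\wedge dh.
\end{equation}
If $p_0$ lies on a relative periodic orbit, we make the box so small that
this orbit meets it only where $x\in G.p_0$.

Suppose for the moment that the action is free. Then $(J,H)$ is a
submersion on $P^\circ$, so
\[
\mcl P=\set{(p,p')\in P^\circ\times P^\circ}{J(p)=J(p'),\ H(p)=H(p')}
\]
is a manifold of dimension $2\dim P-\dim G-1$. It contains the set
$\mcl D$ of pairs $(p,\sigma.p)$ with
$(\sigma,J(p))\in(G\times\mfk g^*)^c$. Since $J$ is a submersion,
$\mcl D$ inherits the stratification and the singularity types of
Corollary~\ref{cor:pairs}, and
\begin{equation}\label{eq:dimD}
\dim\mcl D_{(K)}=\dim P+2\dim Z(K)-\dim K.
\end{equation}
The map $\Phi(p,T)=(p,\phi_T(p))$ takes values in $\mcl P$, and
$\mcl R(H)$ may be identified with $\Phi^{-1}(\mcl D)$.

For a general action and an isotropy subgroup $I$, the points with
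isotropy exactly $I$ form a symplectic submanifold $P_I$ which the flow
preserves. The group $W=N(I)/I$ acts freely on it. The Lie algebra of $W$
may be identified with the orthogonal complement of $\mfk i$ in the Lie
algebra of $N(I)$, and the corresponding component of $J$ is an
equivariant momentum map. The drift of an orbit through a point of $P_I$
lies in $N(I)$. So the constructions above apply to $W$ and $P_I$, and we
define the type $(K)$ of such an orbit within $W$.

\begin{definition}
A simple triple $(p,T,\sigma)$ with $p\in P_I$ is {\bfseries transversal}
if, for the action of $W$ on $P_I$, the map $\Phi$ into $\mcl P$ is
transversal to the stratification of $\mcl D$ at $(p,T)$.
\end{definition}

\begin{theorem}\label{th:simple}
For generic $H\in C^\infty_G(P)$ all simple triples are transversal. For
such $H$ and each isotropy subgroup $I$, the simple triples in
$P_I\times(0,\infty)\times W$ are Whitney stratified by type, and:
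\begin{enumerate}
\item a nonempty stratum of type $(K)$ has dimension
$\dim W+2\dim Z(K)-\dim K+2$, and so is a family of relative periodic
orbits with $2\dim Z(K)-\dim K+1$ parameters;
\item the singularity type along it is $(\mfk l\oplus\mfk l)^c$, where
$\mfk l$ is the Lie algebra of $K/Z(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are countably many conjugacy classes of isotropy subgroups. By the
slice theorem, a $W$-invariant function with compact support on $P_I$
extends to a $G$-invariant one on $P$. As we will perturb by finitely
many such functions, we may assume that the action is free.

Let $(p_0,T_0,\sigma)$ be a simple triple of $H_0$, and use the flow
box~\eqref{eq:box} of $H_0$. Choose invariant functions
$\kappa_1,\dots,\kappa_l$ on $M$ whose Hamiltonian vector fields span
$\ker d(J|M)$ at $p_0$. Let $\beta(t)$ rise from $0$ to $1$ within a
short interval of positive $t$. For $a\in\R^l$ let
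$F_a=\beta'(t)\sum a_j\kappa_j(x)$, cut off invariantly in $x$ and $h$
away from the orbit. For $(p,T,a)$ near $(p_0,T_0,0)$ the time $T$ flow
of $H_0+F_a$ takes $p$ to $\phi_T(\psi_a(p))$, where $\psi_a$ moves the
coordinate $x$ by the time one flow of $\sum a_j\kappa_j$. The
derivatives with respect to $a$ and $T$ therefore span $\ker d(J,H_0)$ at
$\sigma.p_0$. Thus $(p,T,a)\mapsto\Phi_{H_0+F_a}(p,T)$ is a submersion
into $\mcl P$ at $(p_0,T_0,0)$. Here $\mcl P$ does not depend on $a$ near
$(p_0,\sigma.p_0)$, because $F_a$ vanishes near $G.p_0$.

This rank condition persists for $H$ in a neighborhood $\mcl U$ of $H_0$
and $(p,T)$ in a compact neighborhood $V$ of $(p_0,T_0)$. By Sard's
theorem, the $H\in\mcl U$ for which $\Phi$ is transversal on $V$ are
dense. By Whitney's condition~(a) they form an open set.
Lemma~\ref{lem:baire} gives the first assertion.

For a free action the simple triples form an open subset of $\mcl R(H)$.
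The remaining assertions follow by pulling back the stratification of
$\mcl D$. By~\eqref{eq:dimD} a stratum has dimension
\[
(\dim P+1)+(\dim P+2\dim Z(K)-\dim K)-(2\dim P-\dim G-1),
\]
and each relative periodic orbit accounts for $\dim G+1$ of this.
\end{proof}

\begin{corollary}
Generically the type of every simple triple satisfies
$\dim K\le2\dim Z(K)+1$.
\end{corollary}

For $SO(3)$ the possible groups $K$ are $SO(2)$; $O(2)$, when $\mu=0$ and
$\sigma$ is a half revolution; and $SO(3)$, when $\mu=0$ and $\sigma=1$.
The numbers of parameters are $2$, $0$ and $-2$, which gives the example
in the Introduction.

\section{Multiple Covers and Symmetry Breaking}\label{sec:multiple}

Near a multiple cover an orbit passes several times through the support
of any perturbation, and the argument of the last section fails. We will
express the return map by an invariant generating function and
interpolate that function at the successive returns.

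Fix $H_0$ and a point $p_0$ of a relative periodic orbit, with energy
$E_0$, isotropy $I$ and relative period $T_0$. Construct $\Sigma$, $M$
and $x$ as before. The normal form makes $M$, with its action and
symplectic form, analytic. For $(H,E)$ near $(H_0,E_0)$ the map $x$
identifies $\Sigma\cap H^{-1}(E)$ with $M$ near $G.p_0$. The first return
to $\Sigma$ then becomes a symplectic map $\Psi_{H,E}$ defined near
$G.p_0$ in $M$. It is equivariant, preserves $J$, and depends smoothly on
$E$ and continuously on $H$.

\begin{lemma}\label{lem:gen}
There are a representation $F$ of $I$, a tube $A\subset G\times_IF$, a
compact interval $\mcl E$ about $E_0$, an open neighborhood $\mcl U$ of
$H_0$, and an analytic equivariant symplectic embedding
$\Theta=(\Theta_0,\Theta_1)$ of a neighborhood of $G/I$ in
$T^*(G\times_IF)$ into $(M\times M,-\omega_M\oplus\omega_M)$, with the
following properties.
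\begin{enumerate}
\item Each $H\in\mcl U$ has an invariant function $S_H$ on
$A\times\mcl E$, depending continuously on $H$, such that
$q\mapsto\Theta(d_qS_H(q,E))$ parametrizes a part of the graph of
$\Psi_{H,E}$. This part covers a fixed neighborhood of $G.p_0$.
\item Let $\hat\pi(q,E)=(\pi(q),E)\in\R^{m+1}$. For $H\in\mcl U$ and
small polynomials $a$ of bounded degree there are $H_a\in\mcl U$, equal
to $H$ outside a fixed compact set and tending to $H$ as
$a\rightarrow0$, such that $d_qS_{H_a}=d_q(S_H+a\circ\hat\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of $\Psi_{H_0,E_0}$ is a Lagrangian submanifold, invariant
under the diagonal action. Its point $z_0$ over $p_0$ has isotropy $I$.
Let $F$ be an $I$-invariant complement to $\mfk g.z_0$ in its tangent
space at $z_0$. Choosing an invariant Lagrangian complement to that
tangent space, we obtain an equivariant symplectic isomorphism from the
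tangent bundle of $T^*(G\times_IF)$ along $G/I$ to that of $M\times M$
along $G.z_0$. It takes the tangent spaces of the zero section to those
of the graph. The equivariant relative Darboux theorem extends it to
$\Theta$. The usual proof gives an analytic $\Theta$, since it uses only
invariant tubular neighborhoods, the radial homotopy operator and the
flow of a vector field, all of which may be taken analytic.

For $(H,E)$ near $(H_0,E_0)$ the graph of $\Psi_{H,E}$ thus corresponds
to a closed invariant one-form on a fixed tube. The momentum maps of the
source and target of $\Theta$ both vanish on the orbit, so they
correspond. Since $\Psi_{H,E}$ preserves $J$, the one-form annihilates
the group directions. Radial integration in $F$ now gives $S_H$. We make
this construction on a somewhat larger tube and interval than $A$ and
$\mcl E$, to leave room for the cutoff below.

For part~2 let $\Psi^s_E$, $0\le s\le1$, be the map generated by
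$S_H+sa\circ\hat\pi$, and let $\psi^s_E=\Psi_{H,E}^{-1}\circ\Psi^s_E$.
This isotopy is symplectic and equivariant and preserves $J$. Contracting
its velocity with $\omega_M$ gives a closed invariant one-form which
annihilates the group directions. So on a tube in $M$ the isotopy has an
invariant Hamiltonian $\kappa^s_E$, which tends to zero with $a$. Cut
this off invariantly in $(x,E)$, outside the region that corresponds to
$A\times\mcl E$. In the flow box of $H$ over $\Sigma$ define $H_a$
implicitly by requiring its level $H_a=E$ to be
\[
h+\beta'(t)\,\kappa^{\beta(t)}_E(x)=E.
\]
Outside the box put $H_a=H$. On this level the trajectories are, up to
reparametrization, those of the left side regarded as a Hamiltonian with
$E$ fixed. Crossing the box therefore applies $\psi^1_E$ to $x$, and the
return map of $H_a$ is $\Psi_{H,E}\circ\psi^1_E=\Psi^1_E$.
\end{proof}

Say that $f\in C^\infty(\R^{m+1})$ \emph{represents} $H\in\mcl U$ if
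$d_q(f\circ\hat\pi)=d_qS_H$. The first assertion of
Lemma~\ref{lem:schwarz} holds equally for $\hat\pi$ on $A\times\mcl E$.
Together with Lemma~\ref{lem:gen} it shows that every $H\in\mcl U$ is
represented, and that
\begin{equation}\label{eq:transfer}
\parbox{0.8\textwidth}{the Hamiltonians represented by the members of a
prevalent set form an open dense subset of $\mcl U$.}
\end{equation}

Restrict $\Theta$ to a compact definable set $O$ whose interior contains
all the covectors $d_qS_H$. Let $(p_0,kT_0,\sigma_0)\in\mcl R(H_0)$.
After shrinking $\mcl U$, each nearby triple in $\mcl R(H)$ can be moved
along the flow until $p\in\Sigma$. Then $T$ is the $k$-th return time,
and the triple corresponds to a solution $(q_1,\dots,q_k,\sigma,E)$, in
the interior of $A^k\times G\times\mcl E$, of
\begin{equation}\label{eq:chain}
\Theta_1(\theta_j)=\Theta_0(\theta_{j+1})\quad(1\le j<k),\qquad
\Theta_1(\theta_k)=\sigma.\Theta_0(\theta_1).
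\end{equation}
Here $\theta_j=d_q(f\circ\hat\pi)(q_j,E)$ and $f$ represents $H$.
Conversely each such solution gives a triple in $\mcl R(H)$. We write
$x_j=\Theta_0(\theta_j)$.

\begin{theorem}\label{th:strat}
For generic $H\in C^\infty_G(P)$ the following hold at every
$\rho\in\mcl R(H)$.
\begin{enumerate}
\item Near $\rho$ the set $\mcl R(H)$ has a Whitney stratification on
whose strata the isotropy type and the multiplicity are constant.
\item There are arbitrarily small neighborhoods of $\rho$ in $\mcl R(H)$
which, for all $H'$ sufficiently near $H$, are homeomorphic to open
subsets of $\mcl R(H')$. The homeomorphisms preserve isotropy type and
multiplicity, and their images contain all points of $\mcl R(H')$ in a
fixed neighborhood of $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:baire} we may work near $H_0$ and
$(p_0,kT_0,\sigma_0)$. As in equivariant transversality theory, we
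compare~\eqref{eq:chain} with a universal equation. Let $\mcl Y$ be the
set of
\[
(z,b)\in(A^k\times G\times\mcl E)\times\Pi_{2k-1},\qquad
z=(q_1,\dots,q_k,\sigma,E),
\]
such that the covectors $\theta_j=d_q(b\circ\hat\pi)(q_j,E)$ lie in $O$
and satisfy~\eqref{eq:chain}. This is a closed definable set. Give it a
Whitney stratification compatible with the isotropy type of $x_1$ and
with the conditions $x_j\in G.x_1$, which determine the multiplicity.
Define
\[
\gamma_f(z)=\bigl(z,\ \mcl K_{\hat\pi(q_1,E),\dots,\hat\pi(q_k,E)}f\bigr).
\]
This map is smooth, and $\gamma_f^{-1}(\mcl Y)$ is the solution set
of~\eqref{eq:chain}.

Adding $a\in\Pi_{2k-1}$ to $f$ translates the second component of
$\gamma_f$ by $a$. By Sard's theorem and Whitney's condition~(a), the $f$
for which $\gamma_f$ is transversal to all the strata form a prevalent
set. By~\eqref{eq:transfer} they represent an open dense subset of
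$\mcl U$. For such $f$ the set $\gamma_f^{-1}(\mcl Y)$ is Whitney
stratified. It lies in the image of the smooth embedding which sends
$(p,\sigma)\in\Sigma\times G$ to the parameters $q_j$ of the successive
returns of $p$, together with $\sigma$ and $H(p)$. The stratification
therefore passes to $\Sigma\times G$. Since $T$ is a smooth function of
$p$, taking the product with a short interval of the flow proves part~1.

For part~2 take a small closed ball $B$ about the point $z$ which
corresponds to $\rho$, with boundary transversal to the strata. By
Lemma~\ref{lem:schwarz}, any $H'$ near $H$ is represented by some $f'$
near $f$. For $f_s=f+s(f'-f)$ the maps $\gamma_{f_s}$ and their
restrictions to $\partial B$ remain transversal. Thom's first isotopy
lemma (see Goresky and MacPherson~[1988]) applies to the projection of
$\set{(z,s)}{z\in B,\ \gamma_{f_s}(z)\in\mcl Y}$ to the $s$-axis. It
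gives a stratum preserving homeomorphism between the fibers over $0$ and
$1$, and part~2 follows.
\end{proof}

\begin{theorem}\label{th:rpo}
A generic $H\in C^\infty_G(P)$ has the following property. For every
$\mu\in\mfk g^*$, every $E\in\R$ and every $T>0$, a compact subset of
$P^\circ$ contains only finitely many relative periodic orbits which meet
$J^{-1}(\mu)\cap H^{-1}(E)$ and have relative period at most $T$.
\end{theorem}

\begin{proof}
Infinitely many such orbits would give simple triples converging to a
point of $\mcl R(H)$. By Lemma~\ref{lem:baire} it suffices to exclude
this near $(p_0,kT_0,\sigma_0)$, for $H$ in an open dense subset of
$\mcl U$. Each orbit there first returns to its initial group orbit after
$l\le k$ crossings of $\Sigma$. We treat each $l$ separately.

For $c=(\mu,E)$ consider the definable set of all
$(y_j,\eta_j,q_j)_{j\le l}$ and $\sigma\in G_\mu$ such that $q_j\in A$,
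\[
y_j=\hat\pi(q_j,E),\qquad
\theta_j=\eta_j\circ d_q\hat\pi(q_j,E)\in O,\qquad J(x_1)=\mu,
\]
and~\eqref{eq:chain} holds with $l$ in place of $k$. Let $\Lambda_c$ be
its projection to the variables $(y_j,\eta_j)$. On any submanifold of
this set, $\eta_j\cdot dy_j$ is the pullback by $\theta_j$ of the
canonical one-form. Since $\Theta$ is symplectic,
equations~\eqref{eq:chain} make the following sum telescope:
\[
\sum_{j=1}^ldy_j\wedge d\eta_j=(\sigma.x_1)^*\omega_M-x_1^*\omega_M.
\]
The right side is zero. Indeed a variation of $\sigma.x_1$ has the form
$\sigma.(v+\xi.x_1)$, with $dJ(v)=0$ and $\xi\in\mfk g_\mu$. The vectors
$\xi.x_1$ lie in $\ker dJ$ and are symplectically orthogonal to it. So
$\Lambda_c$ is isotropic, and Proposition~\ref{prop:finite} gives a
prevalent set $\mcl O$ for $Y=\hat\pi(A\times\mcl E)$.

Let $f\in\mcl O$ represent $H$. The point $y_j$ determines $E$ and the
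group orbit of $q_j$, and hence the group orbit of $x_j$. So the $l$
points $y_j$ of one relative periodic orbit are distinct, and differ from
those of every other. Infinitely many orbits on the level $c$ would thus
give a sequence in $Z_f(c)\cap Y^l$ with all its entries distinct, which
is impossible. An application of~\eqref{eq:transfer} completes the proof.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}\small
\item A. Albouy and V. Kaloshin [2012]. Finiteness of central
configurations of five bodies in the plane. \emph{Ann. of Math.} 176.
\item M. Ancona and T. Letendre [2023]. Multijet bundles and application
to the finiteness of moments for zeros of Gaussian fields. Preprint.
\item E. Bierstone [1977]. General position of equivariant maps.
\emph{Trans. Amer. Math. Soc.} 234.
\item Z. Chen and Z. Tong [2026]. Finiteness of planar central
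configurations of five bodies for all positive masses: On Smale's sixth
problem. arXiv:2610.16107.
\item L. van den Dries and C. Miller [1996]. Geometric categories and
o-minimal structures. \emph{Duke Math. J.} 84.
\item M. J. Field [1977]. Transversality in $G$-manifolds. \emph{Trans.
Amer. Math. Soc.} 231.
\item L. Gass and M. Stecconi [2024]. The number of critical points of a
Gaussian field: finiteness of moments. \emph{Probab. Theory Related
Fields} 190.
\item M. Goresky and R. MacPherson [1988]. \emph{Stratified Morse
Theory}. Springer.
\item A. Grigoriev and S. Yakovenko [1998]. Topology of generic multijet
preimages and blow-up via Newton interpolation. \emph{J. Differential
Equations} 150.
\item M. Hampton and R. Moeckel [2006]. Finiteness of relative equilibria
of the four-body problem. \emph{Invent. Math.} 163.
\item B. Hunt, T. Sauer and J. Yorke [1992]. Prevalence: a
translation-invariant ``almost every'' on infinite-dimensional spaces.
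\emph{Bull. Amer. Math. Soc.} 27.
\item V. Kaloshin and B. Hunt [2007]. Stretched exponential estimates on
growth of the number of periodic points for prevalent diffeomorphisms~I.
\emph{Ann. of Math.} 165.
\item P. Kergin [1980]. A natural interpolation of $C^K$ functions.
\emph{J. Approx. Theory} 29.
\item K. Liu and Y. Liu [2026a]. Finiteness of planar central
configurations of five bodies with positive masses. arXiv:2610.28168.
\item K. Liu and Y. Liu [2026b]. Generic finiteness of planar central
configurations in the Newtonian $N$-body problem. arXiv:2612.21783.
\item K. R. Meyer [1970]. Generic bifurcation of periodic points.
\emph{Trans. Amer. Math. Soc.} 149.
\item C. A. Micchelli [1980]. A constructive approach to Kergin
interpolation in $\R^k$. \emph{Rocky Mountain J. Math.} 10.
\item J. Montaldi [1997]. Persistance d'orbites p\'eriodiques relatives
dans les syst\`emes hamiltoniens sym\'etriques. \emph{C. R. Acad. Sci.
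Paris S\'er. I} 324.
\item P. Nurowski [2026]. Continuous families of central configurations
for even-power homogeneous potentials. arXiv:2610.04136.
\item G. W. Patrick and R. M. Roberts [2000]. The transversal relative
equilibria of a Hamiltonian system with symmetry. \emph{Nonlinearity} 13.
arXiv:math/9902098.
\item R. C. Robinson [1970]. Generic properties of conservative systems.
\emph{Amer. J. Math.} 92.
\item G. W. Schwarz [1975]. Smooth functions invariant under the action
of a compact Lie group. \emph{Topology} 14.
\item M. Shub [1971]. Appendix to Smale's paper: Diagonals and relative
equilibria. \emph{Lecture Notes in Math.} 197.
\item R. Sjamaar and E. Lerman [1991]. Stratified symplectic spaces and
reduction. \emph{Ann. of Math.} 134.
\item S. Smale [1998]. Mathematical problems for the next century.
\emph{Math. Intelligencer} 20.
\item M. Sommerfeld [2018]. \emph{Equivariant Transversality Theory
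Applied to Hamiltonian Relative Equilibria}. Dissertation, Universit\"at
Hamburg.
\item F. Takens [1970]. Hamiltonian systems: generic properties of closed
orbits and local perturbations. \emph{Math. Ann.} 188.
\item T. S. Tomar [2026a]. Smale's sixth problem for five bodies in the
plane, with a proof formalized in Lean. arXiv:2610.13100.
\item T. S. Tomar [2026b]. Finiteness of central configurations of six
bodies in the plane for all positive masses. arXiv:2612.44272.
\item J.-C. Tougeron [1972]. \emph{Id\'eaux de fonctions
diff\'erentiables}. Springer.
\item C. Wulff [2003]. Persistence of Hamiltonian relative periodic
orbits. \emph{J. Geom. Phys.} 48.
\item C. Wulff and M. Roberts [2002]. Hamiltonian systems near relative
periodic orbits. \emph{SIAM J. Appl. Dyn. Syst.} 1.
\end{list}

\end{document}
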